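\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Multilinear multiplier theorems]
{A Short Proof of Multilinear Multiplier Theorems with Coordinate-wise Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the multilinear multiplier theorems of Grafakos, He,
Nguyen, and Yan. The symbol is divided by one positive function instead of being
cut into cones, and a single estimate then covers all exponents, in one or several
parameters.
\end{abstract}

\maketitle

\section{Introduction}

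A bounded function $\sigma$ on $(\R^n)^m$ defines an $m$-linear operator on
Schwartz functions by
\[
T_\sigma(f_1,\dots,f_m)(x)=\int_{(\R^n)^m}\sigma(\vec\xi\,)\,
\wh{f_1}(\xi_1)\cdots\wh{f_m}(\xi_m)\,e^{2\pi i x\cdot(\xi_1+\cdots+\xi_m)}\,d\vec\xi ,
\]
where $\vec\xi=(\xi_1,\dots,\xi_m)$ and $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$.
For symbols of Mikhlin type, bounds from $L^{p_1}\times\cdots\times L^{p_m}$ to
$L^p$ go back to Coifman and Meyer \cite{CM}. The range $p<1$ is due to Kenig and
Stein \cite{KS} and to Grafakos and Torres \cite{GT}. Sobolev conditions in the
manner of H\"ormander \cite{Ho} were brought into the subject by Tomita \cite{To}.
Grafakos and Si \cite{GrSi} treated $L^r$-based conditions, and Fujita and Tomita
\cite{FuTo} treated conditions of product type.

Motivated by Calder\'on's commutator, Grafakos, He, Nguyen, and Yan \cite{GHNY}
showed that a little more than $1/r$ derivatives in each scalar variable are
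enough. The purpose of this article is to prove their theorems more simply; our
numbering of the statements agrees with theirs. Write
$\xi_i=(\xi_{i1},\dots,\xi_{in})$ and
\[
D^\Gamma=\prod_{i=1}^m\prod_{\ell=1}^n(I-\partial_{\xi_{i\ell}}^2)^{\gamma_{i\ell}/2}.
\]
Fix a smooth function $\wh\Psi$ on $\R^{mn}$, supported in
$\frac12\le|\vec\xi\,|\le2$, with $\sum_{j\in\Z}\wh\Psi(2^{-j}\vec\xi\,)=1$ for
$\vec\xi\ne0$. The main theorem is the following.

\begin{theorem}\label{main}
Let $1\le r\le2$ and $\gamma_{i\ell}>1/r$ for all $i,\ell$. Let $\sigma$ be a
bounded function on $\R^{mn}$ with
\[
A=\sup_{j\in\Z}\big\|D^\Gamma[\sigma(2^j\cdot)\wh\Psi]\big\|_{L^r(\R^{mn})}<\infty .
\]
Assume that $\frac1p=\frac1{p_1}+\cdots+\frac1{p_m}$ and
\begin{equation}\label{range}
\max\Big(1,\frac1{\gamma_{i1}},\dots,\frac1{\gamma_{in}}\Big)<p_i<\infty,
\qquad i=1,\dots,m.
\end{equation}
Then
\begin{equation}\label{bound}
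\|T_\sigma(f_1,\dots,f_m)\|_{L^p(\R^n)}\le CA\prod_{i=1}^m\|f_i\|_{L^{p_i}(\R^n)}.
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{GHNY} asks that $\min_ip_i>\max_{i,\ell}1/\gamma_{i\ell}$.
The slightly larger range \eqref{range} comes at no extra cost. The same argument
applies when the smoothness is measured in each vector variable.

\begin{cor}\label{cor}
Let $1\le r\le2$ and $\gamma_i>n/r$ for all $i$. Let $\sigma$ be bounded, with
\begin{equation}\label{iso}
A=\sup_{j\in\Z}\Big\|\prod_{i=1}^m(I-\Delta_{\xi_i})^{\gamma_i/2}
[\sigma(2^j\cdot)\wh\Psi]\Big\|_{L^r(\R^{mn})}<\infty .
\end{equation}
Then \eqref{bound} holds if $\max(1,n/\gamma_i)<p_i<\infty$ for all $i$ and
$\frac1p=\sum_i\frac1{p_i}$.
\end{cor}

It also gives the endpoint estimate on the Hardy space $H^1$.

\begin{theorem}\label{end}
Let $1\le r\le 2$ and $\gamma_i>n$ for all $i$. If $\sigma$ is bounded and satisfies
\eqref{iso}, then $T_\sigma$ maps $H^1(\R^n)\times\cdots\times H^1(\R^n)$ to
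$L^{1/m,\infty}(\R^n)$ with norm at most $CA$.
\end{theorem}

In the multiparameter theory each of the $n$ coordinates has its own dilation.
Smooth symbols of this kind were studied by Muscalu, Pipher, Tao, and Thiele
\cite{MPTT1,MPTT2}, and symbols of limited smoothness by Chen and Lu \cite{CL}.
For $k\in\Z^n$ put $2^kx=(2^{k_1}x_1,\dots,2^{k_n}x_n)$ and
$2^k\vec\xi=(2^k\xi_1,\dots,2^k\xi_m)$. Let $\wh{\Psi_1},\dots,\wh{\Psi_n}$ be
functions on $\R^m$ with the properties listed for $\wh\Psi$, and set
$\Theta(\vec\xi\,)=\prod_{\ell=1}^n\wh{\Psi_\ell}(\xi_{1\ell},\dots,\xi_{m\ell})$.

\begin{theorem}\label{multi}
Let $r,\gamma_{i\ell},p_i,p$ be as in Theorem~\ref{main}. Then \eqref{bound} holds
for every bounded $\sigma$ with
\[
A=\sup_{k\in\Z^n}\big\|D^\Gamma[\sigma(2^k\cdot)\Theta]\big\|_{L^r(\R^{mn})}<\infty .
\]
\end{theorem}

The proofs in \cite{GHNY} cut $\sigma$ into conical pieces of two kinds, which
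need different arguments and lead to $2^n$ cases in Theorem~\ref{multi}. They rest
on two lemmas. One is a multiplication theorem in Sobolev spaces, proved by complex
interpolation, with a separate version for $r=1$. The other is a reverse square
function inequality for $0<p<\infty$, drawn from Hardy space theory. Later work of
Grafakos and Park \cite{GP} and of Chen, He, Lu, Park, and Zhang \cite{CHLPZ}
reaches sharp or nearly sharp ranges of exponents by longer arguments, for $r>1$
and for Sobolev norms that are not coordinate-wise in general. We do not recover
those ranges.

Our proof needs neither the cones, nor the cases, nor the two lemmas. Put
$\xi_0=-(\xi_1+\cdots+\xi_m)$. If $\vec\xi\ne0$, then at least two of
$\xi_0,\dots,\xi_m$ are nonzero. So if $\wh\psi$ vanishes at the origin and is
positive elsewhere on a large ball, then
\begin{equation}\label{Q}
Q(\vec\xi\,)=\sum_{0\le a<b\le m}\wh\psi(\xi_a)\,\wh\psi(\xi_b)
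\end{equation}
is positive on the support of $\wh\Psi$, and we may divide by it. This puts a
Littlewood--Paley operator on exactly two of the $m+1$ functions in the dual form,
so that the Cauchy--Schwarz inequality sums the scales. Since only positivity is
required of $\wh\psi$, the function $\psi$ itself can have compact support. For
that reason the resulting estimate localizes to the complement of an exceptional
set, and this yields all $p$ at once. Apart from the inequalities of H\"older,
Young, and Hausdorff--Young, the proofs of Theorems~\ref{main} and~\ref{multi} use
only the Fefferman--Stein inequality and the direct Littlewood--Paley inequality
for exponents above $1$. Both are also used in \cite{GHNY}.

Several ingredients are borrowed. That two functions carry cancellation is the
classical principle behind paraproducts, and division by a nonvanishing Fourier
transform is familiar from Calder\'on's reproducing formula. Lemma~\ref{scale} is a
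variant of the pointwise estimate of \cite{To,GrSi,GHNY}, and its use of Young's
inequality is close to the properties of Peetre-type maximal functions recorded in
\cite[Section 2]{GP}. Compactly supported bumps were combined with an enlarged
exceptional set by Chang and Fefferman \cite{CF}; see also \cite{HLLW}. The closest
precedent is \cite{MPTT2}, where this is done for discrete paraproducts, after
expanding each bump in a series of compactly supported ones. Distributional
inequalities of the form \eqref{dist} below go back to Fefferman and Stein
\cite{FS2}. What we add is the use of \eqref{Q}, which lets these ideas act directly
on a rough symbol, with no discretization, stopping time, or interpolation.

Throughout, $C$ denotes constants independent of the symbol, the functions, the
scale, and the set $\Omega$ introduced below. We write $\|\cdot\|_t$ for the $L^t$
norm and $\langle z\rangle=(1+4\pi^2|z|^2)^{1/2}$.

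\section{Preliminaries}

For $k\in\Z^n$ let $R_k=\{x\in\R^n:|x_\ell|\le2^{-k_\ell}\text{ for all }\ell\}$. An
integer $j$ is identified with $(j,\dots,j)$. Let $\M g(x)$ be the supremum of the
averages of $|g|$ over the closed rectangles with sides parallel to the axes that
contain $x$, and put $\M_\rho g=\M(|g|^\rho)^{1/\rho}$.

We fix a smooth function $\psi$ on $\R^n$ such that
\begin{equation}\label{psi}
\operatorname{supp}\psi\subset R_0,\qquad\wh\psi(0)=0,\qquad
\wh\psi(\xi)>0\quad\text{for }0<|\xi|\le2m .
\end{equation}
For instance, take $\psi=-\sum_\ell\partial_\ell^2\phi$, where $\phi\ge0$ is smooth,
even, not identically zero, and supported in $|x|\le\frac1{10m}$. Then
$\wh\psi(\xi)=4\pi^2|\xi|^2\int\phi(x)\cos(2\pi x\cdot\xi)\,dx$, and the cosine is
positive on the support of $\phi$ when $|\xi|\le2m$.

Let $\Delta_jf=2^{jn}\psi(2^j\cdot)*f$. For $1<t<\infty$ we have the
Littlewood--Paley inequality $\|(\sum_j|\Delta_jf|^2)^{1/2}\|_t\le C\|f\|_t$; see
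\cite[Theorem 6.1.2]{Gr}. Moreover, $\M$ is bounded on $L^t$ and on $L^t(\ell^s)$ for
$1<s,t<\infty$, by the Fefferman--Stein inequality \cite{FS1} applied in each
coordinate. Using the latter on $L^{t/\rho}(\ell^{2/\rho})$, we see that the operator
\[
S_\rho f=\M_\rho f+\Big(\sum_{j\in\Z}\M_\rho(\Delta_jf)^2\Big)^{1/2}
\]
satisfies
\begin{equation}\label{S}
\|S_\rho f\|_t\le C\|f\|_t\qquad\text{for }1\le\rho<2,\quad\rho<t<\infty .
\end{equation}

The smoothness of the symbol enters only through the next lemma.

\begin{lemma}\label{scale}
Suppose that $1\le\rho_i\le r\le2$ and $\rho_i\gamma_{i\ell}>1$ for all $i,\ell$.
Fix $\chi\in C_c^\infty(\R^{mn})$. Let $\mu$ be a bounded, compactly supported
function with $\|D^\Gamma\mu\|_r\le1$, let $k\in\Z^n$, and put
$\tau=(\chi\mu)(2^{-k}\cdot)$. Then for Schwartz functions $g_1,\dots,g_m$,
\begin{equation}\label{point}
|T_\tau(g_1,\dots,g_m)(y)|\le C\prod_{i=1}^m\M_{\rho_i}g_i(x)
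\qquad\text{whenever }x\in y+R_k .
\end{equation}
\end{lemma}

\begin{proof}
Since $\M$ commutes with translations and with the dilations $2^k$, we may assume
that $k=0$, $x=0$, and $y\in R_0$. Let $K=\mu^\vee$ and
$w_i(z)=\prod_\ell\langle z_\ell\rangle^{\gamma_{i\ell}}$. The Hausdorff--Young
inequality gives
\[
\|K(\vec z\,)\,w_1(z_1)\cdots w_m(z_m)\|_{r'}\le1 .
\]
Let $\omega(z)=\langle z\rangle^{-N}$, with $N$ so large that each $\omega w_i$ lies in
$L^1\cap L^\infty$. As $\chi^\vee$ is a Schwartz function,
$|\chi^\vee(y+u_1,\dots,y+u_m)|\le C\prod_i\omega(u_i)$ for $y\in R_0$. The kernel
of $T_\tau$ is $K*\chi^\vee$. Hence, by H\"older's inequality,
\[
|T_\tau(g_1,\dots,g_m)(y)|
\le C\int|K(\vec z\,)|\prod_{i=1}^m(\omega*|g_i|)(-z_i)\,d\vec z
\le C\prod_{i=1}^m\Big\|\frac{\omega*|g_i|}{w_i}\Big\|_r .
\]
We have $w_i(v)\le Cw_i(z)w_i(z-v)$. This and Young's inequality, which applies
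because $1\le\rho_i\le r$, give
\[
\Big\|\frac{\omega*|g_i|}{w_i}\Big\|_r
\le C\Big\|(\omega w_i)*\frac{|g_i|}{w_i}\Big\|_r
\le C\Big\|\frac{g_i}{w_i}\Big\|_{\rho_i}.
\]
Finally, since $\rho_i\gamma_{i\ell}>1$,
\[
\Big\|\frac{g_i}{w_i}\Big\|_{\rho_i}^{\rho_i}
\le C\sum_{h_1,\dots,h_n\ge0}2^{-\rho_i\sum_\ell h_\ell\gamma_{i\ell}}
\int_{R_{-h}}|g_i|^{\rho_i}\le C\M(|g_i|^{\rho_i})(0).\qedhere
\]
\end{proof}

For a measurable set $\Omega\subset\R^n$ let $\Omega^*=\{\M\one_\Omega>\frac12\}$. The
$L^2$ boundedness of $\M$ gives $|\Omega^*|\le C|\Omega|$. We call $f_0$ a
\emph{test function for $\Omega$} if it is a bounded Borel function with bounded
support that vanishes on $\Omega^*$.

\begin{lemma}\label{local}
In the setting of Lemma~\ref{scale}, let $f_0$ be a test function for $\Omega$, and
let $g_0=\nu*f_0$, where $\nu$ is a finite signed measure supported in $R_k$. Then
\[
\int_{\R^n}|g_0\,T_\tau(g_1,\dots,g_m)|
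\le C\int_{\Omega^c}\M g_0\prod_{i=1}^m\M_{\rho_i}g_i .
\]
\end{lemma}

\begin{proof}
If $g_0(y)\ne0$, then $y+R_k$ contains a point outside $\Omega^*$, so at least half
of $y+R_k$ lies outside $\Omega$. Averaging \eqref{point} over that part, we obtain,
for every $y$,
\[
|g_0(y)\,T_\tau(g_1,\dots,g_m)(y)|
\le\frac C{|R_k|}\int_{(y+R_k)\setminus\Omega}|g_0(y)|\prod_{i=1}^m\M_{\rho_i}g_i(x)\,dx .
\]
Integrate in $y$, change the order of integration, and use
$|R_k|^{-1}\int_{x+R_k}|g_0|\le\M g_0(x)$.
\end{proof}

\begin{remark}\label{rem}
Replace $D^\Gamma$ by $\prod_i(I-\Delta_{\xi_i})^{\gamma_i/2}$ and the condition
$\rho_i\gamma_{i\ell}>1$ by $\rho_i\gamma_i>n$, and let $k=j\in\Z$. Both proofs then
apply with $w_i(z)=\langle z\rangle^{\gamma_i}$, and the sum over $h$ involves only
cubes. So both lemmas hold with $M(|g_i|^{\rho_i})^{1/\rho_i}$ in place of
$\M_{\rho_i}g_i$, where $M\le\M$ is the Hardy--Littlewood maximal operator over cubes.
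\end{remark}

\section{The proof of Theorem~\ref{main}}\label{sec3}

\begin{proof}
We may assume that $A=1$. The number $c_i=\max_\ell1/\gamma_{i\ell}$ is less than
$\min(r,p_i)$. Take $\rho_i=1$ if $c_i<1$, and take $c_i<\rho_i<\min(r,p_i)$ otherwise.
These exponents are admissible in Lemma~\ref{scale}, and $\rho_i<\min(2,p_i)$. Put
$\rho_0=1$. Given Schwartz functions $f_1,\dots,f_m$, let
\[
F=T_\sigma(f_1,\dots,f_m),\qquad G=\prod_{i=1}^mS_{\rho_i}f_i .
\]
By H\"older's inequality and \eqref{S} we have $\|G\|_p\le C\prod_i\|f_i\|_{p_i}$. It
remains to show that $\|F\|_p\le C\|G\|_p$.

\medskip\noindent\emph{Step 1: Division by $Q$.}
Let $\frac12\le|\vec\xi\,|\le2$. The vectors $\xi_0,\dots,\xi_m$ have length at most
$2m$, they add up to zero, and they are not all zero. So two of them are nonzero,
and \eqref{psi} shows that the smooth function $Q$ in \eqref{Q} is positive at
$\vec\xi$. Choose $\chi\in C_c^\infty(\R^{mn})$ with $\chi Q=1$ on this annulus, and
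put $\tau_j=\sigma\cdot(\chi\wh\Psi)(2^{-j}\cdot)$. Then for $\vec\xi\ne0$,
\begin{equation}\label{symbol}
\sigma(\vec\xi\,)=\sum_{j\in\Z}\tau_j(\vec\xi\,)\,Q(2^{-j}\vec\xi\,)
=\sum_{0\le a<b\le m}\ \sum_{j\in\Z}\tau_j(\vec\xi\,)\,
\wh\psi(2^{-j}\xi_a)\,\wh\psi(2^{-j}\xi_b).
\end{equation}
The terms are uniformly bounded, and at each point at most three values of $j$
contribute. Let $f_0\in L^1(\R^n)$. Multiply \eqref{symbol} by
$\wh{f_0}(\xi_0)\cdots\wh{f_m}(\xi_m)$ and integrate in $\vec\xi$. By Fubini's theorem,
\begin{equation}\label{form}
\int f_0F=\sum_{0\le a<b\le m}\ \sum_{j\in\Z}
\int f_0^{j}\;T_{\tau_j}(f_1^{j},\dots,f_m^{j}),
\end{equation}
where, for the given pair $a<b$, we write $f_i^j=\Delta_jf_i$ if $i\in\{a,b\}$ and
$f_i^j=f_i$ otherwise.

\medskip\noindent\emph{Step 2: Summation over the scales.}
Let $f_0$ be a test function for a set $\Omega$. Lemma~\ref{local} applies to each term
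of \eqref{form}, with $\mu=\sigma(2^j\cdot)\wh\Psi$ and with $\nu$ equal to
$2^{jn}\psi(2^jx)\,dx$ or to the Dirac mass at the origin. It bounds that term by
$C\int_{\Omega^c}\prod_{i=0}^m\M_{\rho_i}f_i^j$. Only the two factors with $i=a$ and
$i=b$ depend on $j$, so the Cauchy--Schwarz inequality gives
$\sum_j\prod_{i=0}^m\M_{\rho_i}f_i^j\le\prod_{i=0}^mS_{\rho_i}f_i$. Therefore
\begin{equation}\label{key}
\Big|\int f_0F\,\Big|\le C\int_{\Omega^c}(S_1f_0)\,G .
\end{equation}

\medskip\noindent\emph{Step 3: Choice of $\Omega$ and $f_0$.}
Let $q=p+1$. For $\lambda>0$ put
\[
\Omega=\{G>\lambda\},\qquad E=\{|F|>\lambda\}\setminus\Omega^*,\qquad
f_0=\one_E\,\overline F/|F| .
\]
The set $E$ is bounded, because $F$ vanishes at infinity by the Riemann--Lebesgue
lemma. So $f_0$ is a test function for $\Omega$. From \eqref{key}, H\"older's
inequality, and \eqref{S} with $\rho=1$ and $t=q'$, we get
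\[
\lambda|E|\le C|E|^{1/q'}\Big(\int_{\{G\le\lambda\}}G^q\Big)^{1/q}.
\]
Since $|\Omega^*|\le C|\Omega|$, it follows that
\begin{equation}\label{dist}
|\{|F|>\lambda\}|\le C|\{G>\lambda\}|+\frac C{\lambda^q}\int_{\{G\le\lambda\}}G^q .
\end{equation}
Multiply by $p\lambda^{p-1}$ and integrate over $\lambda>0$. As
$\int_s^\infty\lambda^{p-1-q}\,d\lambda=s^{p-q}$ for $s>0$, each term on the right
contributes at most $C\|G\|_p^p$. Thus $\|F\|_p\le C\|G\|_p$.
\end{proof}

Corollary~\ref{cor} follows from the same proof, with $c_i=n/\gamma_i$, in view of
Remark~\ref{rem}.

\section{The proof of Theorem~\ref{end}}

\begin{proof}
Let $A=1$ and let $f_1,\dots,f_m$ be Schwartz functions with $\|f_i\|_{H^1}=1$. By
Remark~\ref{rem}, with all $\rho_i=1$, the argument of Section~\ref{sec3} gives
\eqref{dist} with $q=1+\frac1m$ and
\[
G=\prod_{i=1}^mG_i,\qquad G_i=Mf_i+\Big(\sum_{j\in\Z}M(\Delta_jf_i)^2\Big)^{1/2}.
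\]
The operator $M$ maps $L^1$ to $L^{1,\infty}$ and $L^1(\ell^2)$ to
$L^{1,\infty}(\ell^2)$ \cite{FS1}. The Calder\'on--Zygmund operator
$f\mapsto(\Delta_jf)_j$ maps $H^1$ to $L^1(\ell^2)$ \cite[Chapter III]{St}. Hence
$\|G_i\|_{L^{1,\infty}}\le C$, and
\[
|\{G>\lambda\}|\le\sum_{i=1}^m|\{G_i>\lambda^{1/m}\}|\le C\lambda^{-1/m}.
\]
Consequently $\int_{\{G\le\lambda\}}G^q\le q\int_0^\lambda s^{q-1}|\{G>s\}|\,ds\le
C\lambda^{q-1/m}$, and \eqref{dist} yields $|\{|F|>\lambda\}|\le C\lambda^{-1/m}$.
\end{proof}

\section{The proof of Theorem~\ref{multi}}

\begin{proof}
We use one factor of the form \eqref{Q} for each coordinate. Let $\psi$ now be a
function on $\R$ that satisfies \eqref{psi} in dimension one. For
$I\subset\{1,\dots,n\}$ let $\Delta_k^I$ be the operator with symbol
$\prod_{\ell\in I}\wh\psi(2^{-k_\ell}\xi_\ell)$, which is the identity if $I$ is empty.
It depends only on $(k_\ell)_{\ell\in I}$, and it is convolution with a finite measure
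supported in $R_k$. Redefine
\[
S_\rho f=\sum_{I\subset\{1,\dots,n\}}\Big(\sum_{k\in\Z^I}\M_\rho(\Delta_k^If)^2\Big)^{1/2}.
\]
The product Littlewood--Paley inequality \cite[Theorem 6.1.6]{Gr}, applied in the
variables indexed by $I$, gives
$\|(\sum_{k\in\Z^I}|\Delta_k^If|^2)^{1/2}\|_t\le C\|f\|_t$ for $1<t<\infty$. So
\eqref{S} remains true. Let $A=1$, and define $\rho_i$, $F$, and $G$ as in
Section~\ref{sec3}, using the new $S_\rho$. Put
\[
Q(\vec\xi\,)=\prod_{\ell=1}^n\ \sum_{0\le a<b\le m}\wh\psi(\xi_{a\ell})\,\wh\psi(\xi_{b\ell})
=\sum_{(I_0,\dots,I_m)}\ \prod_{i=0}^m\prod_{\ell\in I_i}\wh\psi(\xi_{i\ell}).
\]
The last sum runs over the tuples of subsets of $\{1,\dots,n\}$ such that every $\ell$
belongs to exactly two of the $I_i$. By Step 1 in dimension one, each of the $n$ factors
of $Q$ is positive on the support of $\Theta$. Choose $\chi\in C_c^\infty(\R^{mn})$ with
$\chi Q=1$ on that support, and put $\tau_k=\sigma\cdot(\chi\Theta)(2^{-k}\cdot)$. Then
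$\sigma=\sum_{k\in\Z^n}\tau_k\,Q(2^{-k}\cdot)$ almost everywhere, with at most $3^n$
values of $k$ contributing at each point. As in \eqref{form},
\[
\int f_0F=\sum_{(I_0,\dots,I_m)}\ \sum_{k\in\Z^n}
\int\Delta_k^{I_0}f_0\;T_{\tau_k}\big(\Delta_k^{I_1}f_1,\dots,\Delta_k^{I_m}f_m\big).
\]
If $f_0$ is a test function for $\Omega$, then Lemma~\ref{local}, with
$\mu=\sigma(2^k\cdot)\Theta$, bounds each term by
$C\int_{\Omega^c}\prod_{i=0}^m\M_{\rho_i}(\Delta_k^{I_i}f_i)$. Each $k_\ell$ occurs in
exactly two of these factors. Applying the Cauchy--Schwarz inequality in
$k_1,\dots,k_n$ in turn, we find
\[
\sum_{k\in\Z^n}\prod_{i=0}^m\M_{\rho_i}(\Delta_k^{I_i}f_i)
\le\prod_{i=0}^m\Big(\sum_{k\in\Z^{I_i}}\M_{\rho_i}(\Delta_k^{I_i}f_i)^2\Big)^{1/2}
\le(S_1f_0)\,G .
\]
This proves \eqref{key}. Step 3 uses only \eqref{key} and \eqref{S}, so it gives
$\|F\|_p\le C\|G\|_p\le C\prod_i\|f_i\|_{p_i}$.
\end{proof}

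\end{document}
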